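\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{subsection}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\semifield}{\mathbb{S}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\trop}{\operatorname{trop}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\IMR}{I_{\mathrm{MR}}}

\title{The Macaulay tropical ideal by matchings and Gaussian elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

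\begin{abstract}
Fink, Giansiracusa and Giansiracusa attach to each homogeneous tropical
polynomial $f$ a minimal tropical ideal $[f]$ containing it. They determine its
variety and Hilbert function, show that it is often non-realizable, and identify
$[x_0+x_1+x_2]$ with an ideal of Maclagan and Rinc\'on. We give a short proof of
their theorem from the axioms of valuated matroids and Hall's marriage theorem.
The proof works over every totally ordered idempotent semifield. An appendix
shows that $[f]$ is non-realizable whenever the Newton polytope of $f$ has
dimension at least two.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
Which tropical ideal should play the role of the ideal generated by one
polynomial? A tropical ideal, as defined by Maclagan and Rinc\'on \cite{MR18},
must be a tropical linear space in each degree, and the multiples of a tropical
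polynomial $f$ rarely meet this requirement. One has to add further polynomials,
and one would like to add as few as possible. Fink, Giansiracusa and
Giansiracusa \cite{FGG25} call a tropical ideal \emph{tropically principal over
$f$} if it contains $f$ and no smaller tropical ideal does.

They construct such an ideal for every nonzero homogeneous $f$. Its degree $d$
part $[f]_d$ is the tropical linear space whose Pl\"ucker coordinates are the
tropical maximal minors of the Macaulay matrix, the matrix whose rows are the
monomial multiples of $f$ of degree $d$.

\subsection{Results}
We give a simpler proof of their main theorem.

\begin{thmA}[{\cite[Theorem A]{FGG25}}]\label{thm:A}
Let $f$ be a nonzero homogeneous polynomial over a totally ordered idempotent
semifield $\semifield$. Then $[f]=\bigoplus_d[f]_d$ is a tropical ideal, and it
is tropically principal over $f$. Moreover:
\begin{enumerate}
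\item $[f]$ and $f$ have the same tropical variety.
\item $[f]$ has the Hilbert function of a hypersurface of degree $\deg f$.
\item Suppose $f$ has three or more terms, each involving a variable absent from
all the others. Then there is no field over which $[f]$ is realizable.
\item In $\PP^2$, the ideal $[x_0+x_1+x_2]$ is the non-realizable tropical ideal
of \cite[Example~2.8]{MR18}.
\end{enumerate}
\end{thmA}

The proof in \cite{FGG25} draws on several separate theories. Minimality is
deduced from the Gr\"obner theory of tropical ideals \cite[\S3]{MR18}. Part (1)
rests on a description of the points of a Stiefel tropical linear space
\cite[Theorem~6.3]{FR15}. Part (3) uses a block decomposition of a Macaulay
matrix and a $6\times6$ determinant. Part (4) is quoted from Ardila and Billey's
work on rhombus tilings \cite[Theorems~6.2 and~6.3]{AB07}.

We use none of these. Minimality and part (4) come from Gaussian elimination on
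the monomial multiples of $f$. Parts (1) and (3) each come from the Pl\"ucker
relations, applied to one explicit matching of rows to columns. We quote only
three general facts: Hall's theorem, the elimination axiom for valuated
matroids, and the fact that tropical maximal minors form a valuated matroid,
which is needed to define $[f]$ at all. Part (1) is proved in \cite{FGG25} over
the tropical numbers $\T$. Our proof gives it for all $\semifield$, as predicted
in \cite[Remark~4.4.2]{FGG25}.

Several ingredients have earlier sources. The distinct leading terms of the
multiples of $f$ are exploited in \cite[Lemma~2.6.2]{FGG25}. Our use of Hall's
theorem in part (4) follows the proof of the universal property
\cite[Proposition~4.5.1]{FGG25}; what we add is that this argument, applied to
the Maclagan--Rinc\'on ideal, makes the tiling theorem unnecessary. In part (3)
we combine the cubic identity used in \cite[Example~2.8]{MR18} with the basis
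found in the proof of \cite[Theorem~4.3.1]{FGG25}.

The method of part (3) also gives the following stronger statement, which to our
knowledge is new. It is not needed for Theorem~\ref{thm:A}.

\begin{thmA}\label{thm:B}
If the exponent vectors of $f$ are not collinear, then there is no field over
which $[f]$ is realizable.
\end{thmA}

\subsection{Outline of the paper}
Section~\ref{sec:prelim} fixes notation and states the three quoted facts.
Section~\ref{sec:principal} treats Gaussian elimination and minimality.
Section~\ref{sec:Macaulay} proves Theorem~\ref{thm:A}: its first assertion and
part (2) in \S\ref{ssec:basic}, and parts (3), (1) and (4) in
\S\ref{ssec:nonreal}, \S\ref{ssec:variety} and \S\ref{ssec:MR}, respectively.
The appendix proves Theorem~\ref{thm:B}.

\section{Preliminaries and notation}\label{sec:prelim}

\subsection{Tropical polynomials and monomials}
The semifield $\semifield$ consists of a totally ordered abelian group, written
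multiplicatively, and a least element $0$. Its addition is the maximum. A finite
sum in $\semifield$ \emph{tropically vanishes} if each term is at most the sum of
the others, that is, if the sum is $0$ or its maximum is attained at least twice.

Let $\Delta_d$ be the set of monomials of degree $d$ in $x_0,\dots,x_n$, which
is empty for $d<0$. We order monomials lexicographically. The coefficient of a
monomial $m$ in a polynomial $h$ is $h_m$, and $\supp h=\{m:h_m\ne0\}$.
Throughout, $f\in\semifield[x_0,\dots,x_n]$ is nonzero and homogeneous of degree
$e$. For a set $A$ of monomials we put
\[
N(A)=\{au: a\in A,\ u\in\supp f\}.
\]
We omit the braces around one-element sets.

\subsection{Valuated matroids and tropical linear spaces}
A \emph{valuated matroid} of rank $r$ on a finite set $E$ is a family of elements
$p_B\in\semifield$, not all zero, indexed by the $r$-subsets $B\subset E$ and
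satisfying the Pl\"ucker relations: whenever $|D|=r+1$ and $|C|=r-1$, the sum
$\sum_{m\in D\setminus C}p_{D\setminus m}\,p_{C\cup m}$ tropically vanishes. Its
\emph{tropical linear space} $L_p\subset\semifield^E$, also said to have rank
$r$, is the span of the \emph{cocircuits}
\[
\beta_C=\sum_{m\notin C}p_{C\cup m}\,m,\qquad |C|=r-1.
\]
If $|B|=r$ and $m\notin B$, then every $h\in L_p$ satisfies
\begin{equation}\label{eq:exchange}
h_m\,p_B\ \le\ \sum_{b\in B}h_b\,p_{(B\cup m)\setminus b}.
\end{equation}
Indeed, for $h=\beta_C$ this is part of the Pl\"ucker relation with $D=B\cup m$,
and both sides are linear in $h$.

Tropical linear spaces satisfy the \emph{elimination axiom}
(\cite[Theorem~3.4]{MT01}; see also \cite[\S2.1]{MR18}): if $g,h\in L_p$ and
$g_m=h_m\ne0$, then some $h'\in L_p$ has $h'_m=0$ and $h'\le g+h$, with equality
in each coordinate where $g$ and $h$ differ.

\subsection{Transversals}
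A minor of a matrix over $\semifield$ is computed without signs. If the maximal
minors of a matrix with $r\le|E|$ rows and column set $E$ are not all zero, they
form a valuated matroid of rank $r$, the \emph{stable sum} of the rows
(\cite{FR15}, \cite[Proposition~5.1.2]{GG18}).

Hall's theorem \cite{Hal35} says that a finite family of finite sets has distinct
representatives if and only if, for every $k$, any $k$ of the sets together
contain at least $k$ elements.

\subsection{Tropical ideals}
A \emph{tropical ideal} is a homogeneous ideal
$J\subset\semifield[x_0,\dots,x_n]$ for which every
$J_d\subset\semifield^{\Delta_d}$ is a tropical linear space. Its Hilbert
function is $d\mapsto|\Delta_d|-\rank J_d$. The variety $V(h)$ of a homogeneous
polynomial consists of the points $y\in\PP^n(\semifield)$ at which
$\sum_m h_m\,m(y)$ tropically vanishes, and $V(J)$ is the intersection of the
$V(h)$ over homogeneous $h\in J$.

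We call $J$ \emph{realizable} over a field $K$ if there are a non-archimedean
norm $\nu\colon K\to\semifield$ and a homogeneous ideal
$I\subset K[x_0,\dots,x_n]$ such that $J=\trop(I)$. Here $\trop(I)$ is the span
of the polynomials $\nu(G)$ obtained by applying $\nu$ to the coefficients of
$G\in I$. All we use about $\nu$ is that $\supp\nu(G)=\supp G$.

\section{Tropically principal ideals}\label{sec:principal}

\subsection{Gaussian elimination}
Over a field, one can combine $k$ independent vectors to get a nonzero vector
with $k-1$ prescribed zeros. The same can be done with monomial multiples of $f$
in a tropical ideal.

\begin{lemma}\label{lem:gauss}
Let $J$ be a tropical ideal containing $f$. If $A\subset\Delta_{d-e}$ and
$C\subset\Delta_d$ satisfy $|C|<|A|$, then $J_d$ has a nonzero element with
support in $N(A)\setminus C$.
\end{lemma}

\begin{proof}
Start with the list of polynomials $af$, $a\in A$. Their leading monomials are
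distinct. Suppose $m\in C$ occurs in the list, and among the members involving
$m$ let $g$ have the smallest leading monomial. Use a scalar multiple of $g$ to
eliminate $m$ from each other member $h$ involving it, and then discard $g$. The
leading monomial of $h$ exceeds every monomial of $g$, so it survives.

The list is now shorter by one, its leading monomials are still distinct, $m$ has
disappeared from it, and no new monomial has entered it. After at most $|C|<|A|$
such steps the list is nonempty and involves no monomial of $C$.
\end{proof}

\subsection{A criterion for minimality}
The next statement is \cite[Lemma~3.1.2]{FGG25}.

\begin{proposition}\label{prop:minimal}
Let $I$ be a tropical ideal containing $f$, with $\rank I_d=|\Delta_{d-e}|$ for
all $d$. Then $I$ is tropically principal over $f$.
\end{proposition}

\begin{proof}
Let $J$ be a tropical ideal with $f\in J\subset I$, and let $\beta_C$ be a
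nonzero cocircuit of $I_d=L_p$. Since $|C|<|\Delta_{d-e}|$,
Lemma~\ref{lem:gauss} gives a nonzero $h\in J_d$ that is zero on $C$. For
distinct $m,m'\notin C$, inequality \eqref{eq:exchange} with $B=C\cup m'$ reads
$h_m\,p_{C\cup m'}\le h_{m'}\,p_{C\cup m}$, and by symmetry equality holds. So
$\beta_C$ is a scalar multiple of $h$ and lies in $J$. Hence $J=I$.
\end{proof}

\section{The Macaulay tropical ideal}\label{sec:Macaulay}

\subsection{Construction of \texorpdfstring{$[f]$}{[f]}}
For $d\ge e$, the Macaulay matrix has a row $af$ for each $a\in\Delta_{d-e}$ and
a column for each monomial in $\Delta_d$. We give a name to the nonzero terms of
its maximal minors.

\begin{definition}
A \emph{matching} of degree $d$ is an injection
$\varphi\colon\Delta_{d-e}\to\Delta_d$ of the form $\varphi(a)=au_a$ with
$u_a\in\supp f$. Its \emph{weight} is $\wt(\varphi)=\prod_a f_{u_a}$.
\end{definition}

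The maximal minor $p_B$ is the greatest weight of a matching with image $B$, or
$0$ if there is none. Multiplication by a fixed $u\in\supp f$ is a matching, so
$p$ is a valuated matroid of rank $|\Delta_{d-e}|$. By definition $[f]_d=L_p$ for
$d\ge e$, and $[f]_d=0$ for $d<e$. In particular $[f]_e$ is spanned by
$\beta_\emptyset=f$.

\begin{lemma}\label{lem:exchange}
Let $h\in[f]_d$, let $\varphi$ be a matching of degree $d$ with image $B$, and
let $m\in\supp h\setminus B$. Then there are $b\in B\cap\supp h$ and a matching
$\psi$ with image $(B\cup m)\setminus b$ such that
\[
h_m\wt(\varphi)\le h_b\wt(\psi).
\]
\end{lemma}

\begin{proof}
We have $0<h_m\wt(\varphi)\le h_mp_B$. Take a largest term on the right side of
\eqref{eq:exchange}.
\end{proof}

\subsection{Basic properties of \texorpdfstring{$[f]$}{[f]}}\label{ssec:basic}

\begin{proposition}
The module $[f]$ is a tropical ideal. It is tropically principal over $f$ and has
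the Hilbert function of a hypersurface of degree $e$.
\end{proposition}

\begin{proof}
Let $x$ be a variable and $\beta_C$ a nonzero cocircuit of $[f]_d$. We show that
$x\beta_C\in[f]_{d+1}$. Choose $u\in\supp f$ of least degree in $x$, and write
$\Delta_{d+1-e}=x\Delta_{d-e}\sqcup R$. Comparing degrees in $x$ shows that $uR$
is disjoint from $N(x\Delta_{d-e})$, which contains $xC$. So a matching of degree
$d+1$ whose image contains $uR$ must map $R$ onto $uR$. Its restriction to
$x\Delta_{d-e}$ can be chosen independently, as any matching of degree $d$
translated by $x$. Therefore
\[
\beta_{xC\cup uR}=\lambda\,x\beta_C,
\]
where $\lambda\ge f_u^{|R|}>0$ is the greatest weight with which $R$ can be
matched onto $uR$. Thus $[f]$ is a tropical ideal.

Since $\rank[f]_d=|\Delta_{d-e}|$, Proposition~\ref{prop:minimal} applies, and
the Hilbert function is $|\Delta_d|-|\Delta_{d-e}|$.
\end{proof}

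\subsection{Non-realizability of \texorpdfstring{$[f]$}{[f]}}\label{ssec:nonreal}
If $[f]=\trop(I)$, then $I_e\ne0$, and any nonzero $F\in I_e$ has the same
support as $f$, because $[f]_e=\semifield f$. To rule this out, it is enough to
find a multiple of $F$ whose support does not occur in $[f]$. We do so in the
more general setting of \cite[Theorem~4.3.1]{FGG25}.

\begin{theorem}\label{thm:nonreal}
Fix a set of variables, possibly empty, and let $M$ be the set of monomials
involving at least one of them. Suppose that $\supp f\setminus M$ consists of
three monomials $u,v,w$, and that $u$ divides none of $v^3,v^2w,vw^2,w^3$. Then
every polynomial $F$ over a field with $\supp F=\supp f$ has a multiple of degree
$3e$ whose support is not that of any element of $[f]$. In particular, $[f]$ is
not realizable.
\end{theorem}

For Theorem~\ref{thm:A}(3), take any three monomials $u,v,w$ of $f$, and define
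$M$ by choosing from each remaining term a variable found only in that term.

\begin{proof}
Let $U,V,W$ be the terms of $F$ with monomials $u,v,w$. Then
\begin{align*}
H&:=F\cdot(U^2+V^2+W^2-UV-VW-UW)\\
 &\phantom{:}=U^3+V^3+W^3-3UVW+(\text{terms with monomials in }M).
\end{align*}
The hypothesis on $u$ makes $u^3$ different from $v^3,w^3,uvw$, so
$u^3\in\supp H$.

Take the matching $a\mapsto au$ of degree $3e$ and change four of its values:
\[
u^2\mapsto u^2v,\qquad uv\mapsto uv^2,\qquad
v^2\mapsto v^2w,\qquad vw\mapsto vw^2.
\]
The image loses $u^3$ and $uvw$, and it gains $v^2w$ and $vw^2$, which are not
multiples of $u$. Its size is unchanged, so we still have a matching. The new
image $B$ contains none of $u^3,v^3,w^3,uvw$, and hence $B\cap\supp H\subset M$.

Suppose some element of $[f]$ has the support of $H$. Lemma~\ref{lem:exchange}
with $m=u^3$ then gives a matching with image $(B\cup u^3)\setminus b$ for some
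$b\in B\cap M$. This image has fewer than $|B\cap M|$ elements in $M$. But
$|B\cap M|=|\Delta_{2e}\cap M|$, since our matching multiplies only by $u,v,w$,
and every matching sends $\Delta_{2e}\cap M$ injectively into $M$. This is a
contradiction.
\end{proof}

\subsection{The tropical variety of \texorpdfstring{$[f]$}{[f]}}
\label{ssec:variety}

\begin{theorem}
Over any $\semifield$, we have $V([f])=V(f)$.
\end{theorem}

\begin{proof}
One inclusion holds because $f\in[f]$. For the other, let $y\in V(f)$ and
$h\in[f]_d$. Given a monomial $m$ with $h_m\,m(y)\ne0$, we must find $b\ne m$
with $h_m\,m(y)\le h_b\,b(y)$.

Since $m$ occurs in a cocircuit, it is in the image of a matching, so it is
divisible by a monomial of $f$. Thus $f(y)\ne0$, and the maximum $f(y)$ is
attained at two monomials $u<v$. Define
\[
\varphi(a)=au_a,\qquad
u_a=\begin{cases}u&\text{if }au<m,\\ v&\text{if }au\ge m.\end{cases}
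\]
The values of $\varphi$ are below $m$ in the first case and above $m$ in the
second, so $\varphi$ is a matching whose image $B$ omits $m$.
Lemma~\ref{lem:exchange} gives $b\in B$ and a matching $\psi(a)=av_a$ with image
$(B\cup m)\setminus b$ such that $h_m\wt(\varphi)\le h_b\wt(\psi)$.

Computing the product of the monomials in $B\cup m$ in two ways gives
$m\prod_a u_a=b\prod_a v_a$. Multiply the inequality by the value of this
monomial at $y$:
\[
h_m\,m(y)\prod_a f_{u_a}u_a(y)\ \le\ h_b\,b(y)\prod_a f_{v_a}v_a(y).
\]
Each $f_{u_a}u_a(y)$ equals $f(y)\ne0$, and each $f_{v_a}v_a(y)$ is at most
$f(y)$. Hence $h_m\,m(y)\le h_b\,b(y)$.
\end{proof}

\subsection{Comparison with the Maclagan--Rinc\'on ideal}\label{ssec:MR}
Let $n=2$ and $f=x_0+x_1+x_2$. Call $X\subset\Delta_d$ \emph{sparse} if
\[
|X\cap g\Delta_k|\le k+1\qquad\text{for all }0\le k\le d\text{ and }
g\in\Delta_{d-k}.
\]
The tropical ideal $\IMR$ of \cite[Example~2.8]{MR18} is built from the matroids
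of rank $d+1$ on $\Delta_d$ whose independent sets are the sparse sets. It is
spanned by the polynomials $\sum_{m\in C}m$ with $C$ a minimal non-sparse set.
So it contains $f$, and none of its nonzero homogeneous elements has sparse
support. In our conventions, its Pl\"ucker coordinate at $B$ is $1$ if the
$(d+1)$-set $\Delta_d\setminus B$ is sparse, and $0$ otherwise.

\begin{proposition}
We have $[x_0+x_1+x_2]=\IMR$.
\end{proposition}

\begin{proof}
Both ideals are zero in degree $0$, so let $d\ge1$. All matchings have weight
$1$, and $|\Delta_d|-|\Delta_{d-1}|=d+1$. It therefore suffices to show that
$X\subset\Delta_d$ is sparse if and only if the image of some matching avoids $X$.

A matching that avoids $X$ sends $g\Delta_{k-1}$ injectively into
$g\Delta_k\setminus X$. Hence
$|X\cap g\Delta_k|\le|\Delta_k|-|\Delta_{k-1}|=k+1$, and $X$ is sparse.

If no matching avoids $X$, Hall's theorem gives $A\subset\Delta_{d-1}$ such that
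$C=N(A)\setminus X$ has $|C|<|A|$. By Lemma~\ref{lem:gauss}, $\IMR$ has a nonzero
element with support in $N(A)\setminus C\subset X$. So $X$ is not sparse.
\end{proof}

\begin{remark}
The statement of Theorem~\ref{thm:A}(4) presupposes that $\IMR$ is a tropical
ideal, and we have used this. It involves no tilings. For completeness, here is
the standard check (compare \cite[Proposition~2.1 and Theorem~4.1]{AB07}).
Put $\rho(C)=d+1-\deg\gcd(C)$, so that $X$ is sparse exactly when
$|C|\le\rho(C)$ for all nonempty $C\subset X$. Let $C\ne C'$ be minimal
non-sparse sets sharing a monomial $m$. The set $C\cap C'$ is sparse, and its gcd
is divisible by both $\gcd(C)$ and $\gcd(C')$. Hence
\[
\rho(C\cup C')\le\rho(C)+\rho(C')-\rho(C\cap C')
\le(|C|-1)+(|C'|-1)-|C\cap C'|=|C\cup C'|-2.
\]
So $(C\cup C')\setminus m$ is not sparse, which is the circuit axiom for a
matroid. Multiplication by a variable preserves $\rho$, so $\IMR$ is an ideal.
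\end{remark}

\appendix
\section{Polynomials with non-collinear support}

The cubic $U^3+V^3+W^3-3UVW$ is the product of the polynomials
$U+\zeta V+\zeta^2W$ over the cube roots of unity $\zeta$. Here we form a similar
product for an arbitrary $F$, and we find the matching by Hall's theorem.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Suppose $[f]=\trop(I)$ over a field $K$. As in \S\ref{ssec:nonreal}, some
$F\in I$ has the support of $f$. Let $u$ and $v$ be the least and greatest
monomials of $f$, and let $w$ be a monomial of $f$ off the line through them. In
the group of Laurent monomials, call a coset of the subgroup generated by $v/u$ a
\emph{string}.

Choose a homomorphism $\chi$ from this group to $\mathbb Z$ with distinct values
at $u,v,w$, and a prime $q\ne\operatorname{char}K$ modulo which these values
remain distinct. Let $\zeta$ be a primitive $q$th root of unity, and let $\sigma$
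be the $K(\zeta)$-algebra automorphism of $K(\zeta)[x_0,\dots,x_n]$ given by
$m\mapsto\zeta^{\chi(m)}m$. Put
\[
H=F\cdot\sigma(F)\cdots\sigma^{q-1}(F),\qquad X=\supp H,\qquad
X'=X\setminus v^q.
\]
The Galois group of $K(\zeta)/K$ permutes the last $q-1$ factors, so $H$ is a
nonzero element of $I$. Since $\sigma(H)=H$, we have $\chi\equiv0\pmod q$ on $X$.
This has two consequences:
\begin{enumerate}
\item[(i)] For each monomial $a$, at most one of $au,av,aw$ lies in $X$.
\item[(ii)] Each string contains at most one element of $X'$.
\end{enumerate}
The first is immediate. For the second, if $m<m'$ are elements of $X$ on one
string, then $m'=m(v/u)^j$ with $j$ a positive multiple of $q$. As $u^q\le m$ and
$m'\le v^q$, this forces $m'=v^q$.

We now check Hall's condition for a matching of degree $qe$ that avoids $X$. Let
$A\subset\Delta_{(q-1)e}$ be nonempty, and let $A_1,\dots,A_k$ be its nonempty
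intersections with strings. The sets $A_iu\cup A_iv$ lie on $k$ distinct strings,
and $|A_iu\cup A_iv|\ge|A_i|+1$. By the choice of $w$, multiplication by $w/u$
has no finite orbit on strings. So we may number the $A_i$ so that $A_1w$ lies on
none of these $k$ strings. Then $S=Au\cup Av\cup A_1w$ satisfies
\[
|S|\ge|A|+k+|A_1|.
\]
By (ii), $|S\cap X'|\le k+1$. If $A_1=\{a\}$, then two of the $k+1$ strings
together meet $S$ in just $\{au,av,aw\}$, and (i) improves the bound to $k$. In
both cases $|S\cap X|\le|S\cap X'|+1\le k+|A_1|$. Therefore
$|N(A)\setminus X|\ge|S\setminus X|\ge|A|$.

By Hall's theorem some matching avoids $X$. This contradicts
Lemma~\ref{lem:exchange}, applied to $h=\nu(H)$ and any $m\in X$.
\end{proof}

\end{document}
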